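# Wasserstein stability for point clouds, uniformly in the number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p<\infty$, the known Lipschitz bounds on the $p$-Wasserstein distance between barcodes of point clouds have constants that grow with the number of points. We show that this growth is unavoidable, even for long bars, and that it disappears after an arbitrarily small change of the filtration. For every $\varepsilon>0$ we construct persistence modules that agree with the Vietoris–Rips (resp. Čech) modules of a cloud in $\mathbb R^d$ up to a factor $1+\varepsilon$, and that are Lipschitz functions of the cloud for all $p\in[1,\infty]$. The constants depend neither on the number of points nor on their position. For Vietoris–Rips modules and $p>1$ this extends to doubling geodesic spaces. For Čech modules the optimal constant has order $\varepsilon^{-(d-1)/(2p)}$. We deduce that the exact Čech barcodes of clouds in a ball have a uniform modulus of continuity in all degrees if and only if $p\ge d$, and that the optimal Hölder exponent is then $1-\frac{d-1}{2p}$. Wasserstein stable ranks inherit all the upper bounds.

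## 1 Introduction

Persistent homology can be applied to noisy samples because the bottleneck distance between barcodes is controlled by the Hausdorff distance between point clouds, however large the clouds are [CSEH07, CdSO14]. Many invariants used in data analysis are controlled instead by a Wasserstein distance $W_p$ with $p<\infty$. The Wasserstein stable ranks of Agerberg, Guidolin, Ren and Scolamiero [AGRS23] are an example. Such a guarantee reaches the data only if the barcode itself is $W_p$-stable as a function of the cloud. The aim of this article is to determine in which form this holds uniformly in the size of the cloud.

**Wasserstein stability for point clouds.** Skraba and Turner [ST20] proved a Wasserstein stability theorem for functions on a fixed complex, and deduced a Lipschitz bound for Vietoris–Rips filtrations. This is the bound on which [AGRS23] relies for point clouds. Its constant grows polynomially with the number of points, and [ST20] takes up the question of replacing it by one that depends only on the dimension $d$ and the homological degree $k$.

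We show that no such constant exists, already for $d=3$ and $k=1$. Moving one point by $\gamma$ can move arbitrarily many bars by at least $\gamma/3$ (Proposition 7.1). These bars are long, so discarding short bars does not help.

**Lipschitz models.** Our main result is that a small multiplicative error removes the obstruction. Let $\mathrm{Ch}_p$ be the Chamfer distance, the $\ell^p$ version of the Hausdorff distance. It compares clouds of any two cardinalities, and is at most $2^{1/p}$ times the $\ell^p$ cost of any bijection. We construct modules $R_k^\varepsilon(P)$ and $\check C_k^\varepsilon(P)$ whose barcodes agree with the Vietoris–Rips and Čech barcodes of $P$ up to a factor $1+\varepsilon$. For all finite $P,Q\subset\mathbb R^d$ and all $p\in[1,\infty]$ they satisfy
$$W_p\big(R_k^\varepsilon(P),R_k^\varepsilon(Q)\big)\le C_{d,k}\,\varepsilon^{-1-d(k+2)/p}\,\mathrm{Ch}_p(P,Q),$$
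$$W_p\big(\check C_k^\varepsilon(P),\check C_k^\varepsilon(Q)\big)\le C_d\,\varepsilon^{-(d-1)/(2p)}\,\mathrm{Ch}_p(P,Q)$$
(Theorems 4.4 and 5.7). In degree $d-1$ the second exponent is optimal among all constructions (Theorem 7.3). For $p>1$, a version of the first bound holds in every doubling geodesic space (Theorem 4.6).

Multiplicative approximations were developed to reduce the size of filtrations, notably by Sheehy [She13] and, with cubical grids, by Choudhary, Kerber and Raghvendra [CKR19]. Those constructions make discrete choices and are not continuous in the input. For us the main difficulty is that one point can influence a filtration at unboundedly many scales. In $\mathbb R^d$ we show that it can change the homology of our models at only boundedly many of them. In doubling spaces we spread its influence over its neighbours.

**Exact Čech barcodes.** For clouds in a fixed ball and $p>d$, the theorem of Cohen-Steiner, Edelsbrunner, Harer and Mileyko [CSEHM10] gives Hölder stability with any exponent below $1-d/p$. It holds for the Hausdorff distance, and hence for $\mathrm{Ch}_p$. Sharper results are known for samples of submanifolds [ACD24]. For arbitrary clouds in a ball and $p\ge d$, our models give
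$$W_p\big(\check C_k(P),\check C_k(Q)\big)\le C_{d,p}\,\mathrm{Ch}_p(P,Q)^{1-\frac{d-1}{2p}}$$
(Theorem 5.9). Both the exponent and the range of $p$ are optimal. The number $(d-1)/2$ also governs the size of the set of critical values of a distance function [Fu85], and in both cases it comes from semiconcavity.

**Outline of the paper.** Section 2 fixes notation and states the results we quote. Section 3 contains two lemmas used by the constructions. Sections 4 and 5 treat Vietoris–Rips and Čech filtrations. Section 6 draws the consequences for stable ranks, and Section 7 contains the examples behind the lower bounds.

## 2 Preliminaries

Throughout, $d\ge2$, $k\ge0$ and $\alpha:=(d-1)/2$. Unless stated otherwise, $0<\varepsilon\le1$, and $C,c$ denote positive constants depending only on $d$ and $k$.

### 2.1 Persistence modules and Wasserstein distances

As in [AGRS23], persistence modules are indexed by $[0,\infty)$ and are finite direct sums of bars $K(a,b)$ over a fixed field $K$. The distance $W_p(X,Y)$ is the least $p$-norm of the costs of a partial matching of bars. A matched pair costs $\|(a-a',b-b')\|_p$, where $\infty-\infty=0$. An unmatched bar costs its distance to the diagonal, which lies between $(b-a)/2$ and $b-a$. Since $W_p\to W_\infty$ as $p\to\infty$, it suffices to prove our Lipschitz bounds for $p<\infty$.

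**Theorem 2.1** ([ST20]). *Let $f,g$ be monotone functions on the cells of a finite CW complex, with sublevel set modules $X,Y$ in degree $k$. Then $W_p(X,Y)\le\|f-g\|_p$.*

For spaces $Z\subseteq Z'$, let $e(Z,Z')$ be the sum of the dimensions of the kernel and cokernel of $H_k(Z)\to H_k(Z')$. This number is subadditive along chains of inclusions, and
$$e(Z,Z')\le\dim H_k(Z',Z)+\dim H_{k+1}(Z',Z).\tag{2.1}$$
If a filtration jumps from $Z$ to $Z'$ at $t$, then exactly $e(Z,Z')$ bars start or end at $t$.

### 2.2 Point clouds and their filtrations

A **cloud** is a finite nonempty set $P\subset\mathbb R^d$. We write $\rho=\rho_P$ for the distance to $P$, and $P^t:=\{\rho\le t\}$. The **Čech module** $\check C_k(P)$ is $t\mapsto H_k(P^t)$. The **Vietoris–Rips module** $R_k(P)$ is $t\mapsto H_k(\mathrm{VR}_t(P))$, where $\mathrm{VR}_t$ is the complex of finite subsets of diameter at most $t$. We write $\mathrm{VR}_{<t}$ for the version with strict inequality. The **Chamfer distance** is
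$$\mathrm{Ch}_p(P,Q):=\Big(\sum_{x\in P}\rho_Q(x)^p+\sum_{y\in Q}\rho_P(y)^p\Big)^{1/p},$$
and $\mathrm{Ch}_\infty$ is the Hausdorff distance.

We use the nerve theorem in the following form [BKRR23]. A union of open convex subsets of a normed space has the homology of their nerve, naturally with respect to enlarging the sets and the family.

### 2.3 Approximations

**Definition 2.2.** A module $Y$ is an **$\varepsilon$-approximation** of $X$ if there is a partial matching of their bars with two properties. The start-points, and likewise the end-points, of matched bars differ by a factor of at most $1+\varepsilon$. Every unmatched bar $K(a,b)$ has $b\le(1+\varepsilon)^2a$. An **$\varepsilon$-model** of $R_k$ or $\check C_k$ assigns to each cloud an $\varepsilon$-approximation of its module.

The next statement is the algebraic stability theorem and the induced matching theorem, in the variable $\log t$.

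**Theorem 2.3** ([BL15]). *Two modules are $\varepsilon$-approximations of each other in either of the following cases.*

1. *They come from filtrations with $Z_t\subseteq Z'_t\subseteq Z_{(1+\varepsilon)t}$ for all $t>0$.*
2. *Over $(0,\infty)$ there is a morphism between them whose kernel and cokernel have zero transition maps from $t$ to $(1+\varepsilon)t$, for all $t$.*

Our filtrations are defined for $t>0$ and have constant homology near $0$. We extend their modules to $t=0$ by this constant value.

## 3 Moving points and moving bars

In this section we reduce Wasserstein stability to counting the bars moved by each point, and prove the geometric fact that bounds this count across scales.

### 3.1 The speed of a barcode

We follow a barcode along a path, as in [CSEM06, ST20]. Given countably many Lipschitz functions of $s\in[0,1]$, almost every $s$ is **generic**: all the functions are differentiable at $s$, and any two that agree at $s$ have the same derivative there.

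Our family always consists of the filtration values of the cells, together with the auxiliary functions and constants named in the proofs. At a generic time, each filtration value $t$ therefore has a **velocity** $v(t)$. It can be read from any member of the family that takes the value $t$.

**Lemma 3.1.** *Let $f_s$ be positive monotone functions on a finite complex, Lipschitz in $s$, with modules $X_s$ in degree $k$. Let $m(t)$ be the number of bars of $X_s$ that start or end at $t$. If $\sum_tm(t)|v(t)|^p\le L^p$ at almost every time, then $W_p(X_0,X_1)\le L$.*

*Proof.* Let $s$ be generic. For small $|\delta|$, the map $t\mapsto t+\delta v(t)$ is strictly increasing on the values of $f_s$. Composing $f_s$ with it moves the ends of the bars accordingly, at cost at most $|\delta|L$. The composite differs from $f_{s+\delta}$ by $o(\delta)$, so Theorem 2.1 gives $W_p(X_s,X_{s+\delta})\le|\delta|L+o(\delta)$. By the same theorem, $s\mapsto W_p(X_0,X_s)$ is Lipschitz. Its derivative is at most $L$ almost everywhere. ∎

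**Convention 3.2.** To compare $P$ and $Q$, pair every point of either cloud with a nearest point of the other. Write the pairs as $(x_i,x_i+w_i)\in P\times Q$. The clouds $P(s):=\{x_i+sw_i\}_i$ join $P$ to $Q$, and $\sum_i|w_i|^p=\mathrm{Ch}_p(P,Q)^p$.

All our filtrations have the homology of a point for large $t$. We **cut** them to an interval $[\tau,T]$, where $\tau$ is a power of $2$, by making them empty before $\tau$ and contractible from $T$ on. For small $\tau$ and large $T$, the only effect on the barcodes at $s=0,1$ is to move start-points from $0$ to $\tau$. It therefore suffices to prove bounds for the cut filtrations that do not depend on $\tau$ and $T$. The values $\tau$ and $T$ have velocity zero.

### 3.2 Active radii

**Definition 3.3.** Let $0<\kappa\le\frac12$. A number $r>0$ is a **$\kappa$-active radius** of $x\in P$ if there are a unit vector $u$ and a point $y\in P\setminus\{x\}$ such that
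$$\rho(x+ru)=r,\qquad|y-x|\le r/\kappa,\qquad\langle y-x,u\rangle\ge\kappa|y-x|.$$

The next lemma uses an angle argument of the kind that bounds the degree of Euclidean minimum spanning trees.

**Lemma 3.4.** *The $\kappa$-active radii of a point meet at most $C\kappa^{-d}$ of the intervals $(2^{j-1},2^j]$, $j\in\mathbb Z$.*

*Proof.* Let $r$ be active with witnesses $u,y$, and let $r'\ge r/\kappa^2$ be active with direction $u'$. From $|x+r'u'-y|\ge r'$ we get
$$\langle y-x,u'\rangle\le\frac{|y-x|^2}{2r'}\le\frac\kappa2|y-x|.$$
Hence $|u-u'|\ge\kappa/2$. A set of active radii with pairwise ratios at least $\kappa^{-2}$ thus has at most $C\kappa^{1-d}$ elements. Choosing a maximal such set shows that at most $C\kappa^{1-d}\log(1/\kappa)$ intervals are met. ∎

## 4 Lipschitz models of Vietoris–Rips filtrations

In this section we replace a cloud by a union of balls taken from a fixed family, so that only the entry times of the balls depend on the cloud. Put
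$$\eta:=\varepsilon/20,\qquad\beta_j:=\eta2^j/20,$$
and let $\lambda(t)$ be the least integer power of $1+\eta$ exceeding $t$.

### 4.1 Thickened clouds

Embed $\mathbb R^d$ linearly and isometrically in $E=\ell^\infty(S^{d-1})$. Let $U(A,r)$ be the open $r/2$-neighbourhood of $A$ in $E$. Finitely many open balls of radius $r/2$ in $E$ have a common point exactly when their centres have diameter less than $r$. So, as in [LMO24], the nerve theorem identifies the homology of $U(A,r)$ with that of $\mathrm{VR}_{<r}(A)$.

Let $\Lambda_j:=\frac{\beta_j}{5\sqrt d}\mathbb Z^d$. Every point of $\mathbb R^d$ is within $\beta_j/10$ of $\Lambda_j$.

**Definition 4.1.** For $2^j\le t<2^{j+1}$, let $A_t\subset\mathbb R^d$ be the union of the closed balls $B(q,\beta_j)$ with $q\in\Lambda_j$ and $\rho(q)\le\eta t$. Define $A_t^-$ likewise with $\rho(q)<\eta t$. Set $U_t:=U(A_t,\lambda(t))$ and $R_k^\varepsilon(P)_t:=H_k(U_t)$.

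**Proposition 4.2.** *The spaces $U_t$ form a filtration, and $R_k^\varepsilon$ is an $\varepsilon$-model of $R_k$.*

*Proof.* We have
$$P^{\eta t+\beta_j/2}\subseteq A_t^-\subseteq A_t\subseteq P^{\eta t+\beta_j}.\tag{4.1}$$
For the first inclusion, move a point by $0.7\beta_j$ towards a nearest point of $P$, stopping if it arrives, and round it to $\Lambda_j$.

Since $\beta_{j-1}=\beta_j/2$, the set $A_t$ contains every ball $B(q,\beta_i)$ with $i<j$ and $\rho(q)\le\eta t$. Thus $U_t$ increases with $t$. It changes finitely often on compact subsets of $(0,\infty)$. The complex $\mathrm{VR}_{<\lambda(t)}(A_t)$ is a disjoint union of $|P|$ full simplices for small $t$, and one full simplex for large $t$, so the barcode is finite. Finally $U(P,t)\subseteq U_t\subseteq U(P,(1+4\eta)t)$, and Theorem 2.3 applies. ∎

### 4.2 Stability in Euclidean space

A ball that enters at an inactive radius does not change the homology. The proof is a crushing argument in the spirit of Hausmann [Hau95].

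**Lemma 4.3.** *Let $2^j\le t<2^{j+1}$. Let $A\supseteq A_t^-$ be a union of some of the balls forming $A_t$, and let $A'=A\cup B(q,\beta_j)$ with $q\in\Lambda_j$ and $\rho(q)=\eta t$. Let $x\in P$ be nearest to $q$. If $\eta t$ is not an $(\eta/80)$-active radius of $x$, then $U(A,\lambda(t))\subseteq U(A',\lambda(t))$ induces an isomorphism in homology.*

*Proof.* Write $a=\eta t$, $\beta=\beta_j$ and $\lambda=\lambda(t)$, so that $a/40\le\beta\le a/20$. Let $u=(q-x)/a$ and $\ell(z)=\langle z-x,u\rangle$. By hypothesis,
$$\ell(y)\le\beta\quad\text{for all }y\in P\text{ with }|y-x|\le2t.\tag{4.2}$$
Let $\pi$ be the nearest point projection onto the half-space $\{\ell\le a-\beta\}$. For $\theta\in[0,1]$, the map $\phi_\theta=(1-\theta)\,\mathrm{id}+\theta\pi$ is 1-Lipschitz. With $N=B(q,\lambda+\beta)$, we claim that
$$\phi_\theta(A\cap N)\subseteq A,\qquad\phi_\theta(A'\cap N)\subseteq A',\qquad\phi_1(A'\cap N)\subseteq A.\tag{4.3}$$

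Let $z\in N$ lie in a ball $B(q',\beta)$ of $A'$, and put $z'=\phi_\theta(z)$. If $\ell(z)<a-\beta$, then $z'=z$. If $\ell(z')\ge\ell(q')$, then $z'\in B(q',\beta)$. It remains to consider the case $a-\beta\le\ell(z')<\ell(q')$.

Let $y\in P$ be nearest to $q'$. Then $|y-x|\le\lambda+2\beta+2a\le2t$, so (4.2) gives
$$a-2\beta\le\ell(z')-\ell(y)\le\ell(q')-\ell(y).$$
Since $|q'-y|\le a$, the component of $q'-y$ orthogonal to $u$ has length at most $2\sqrt{a\beta}$. That of $z'-q'$ has length at most $\beta$. Therefore
$$|z'-y|^2\le|q'-y|^2+4\beta\sqrt{a\beta}+\beta^2\le a^2+a\beta,$$
and $z'\in P^{a+\beta/2}\subseteq A$ by (4.1). This last case always occurs when $q'=q$ and $\theta=1$, which proves (4.3).

Every simplex of $\mathrm{VR}_{<\lambda}(A')$ outside $\mathrm{VR}_{<\lambda}(A)$ has all its vertices in $N$. A relative homology class is therefore carried by a finite subcomplex with vertices in $N$, whose simplices have diameters bounded away from $\lambda$. On this subcomplex, $\phi_\theta$ and $\phi_{\theta'}$ are contiguous maps of pairs when $|\theta-\theta'|$ is small. So the class equals its image under $\phi_1$, which is zero by (4.3). ∎

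**Theorem 4.4.** *For all clouds $P,Q\subset\mathbb R^d$ and all $p\in[1,\infty]$,*
$$W_p\big(R_k^\varepsilon(P),R_k^\varepsilon(Q)\big)\le C\varepsilon^{-1-d(k+2)/p}\,\mathrm{Ch}_p(P,Q).$$

*Proof.* We use Convention 3.2, and first describe the cut filtration by a finite complex. Take the full simplex on the pairs $(q,j)$ with $\tau\le2^j\le T$ and $q\in\Lambda_j$ within $\eta T$ of the convex hull of $P\cup Q$. Give $(q,j)$ the value $\max\{2^j,\rho_{P(s)}(q)/\eta\}$. Give a simplex the larger of two numbers: its largest vertex value, and the least $t\ge\tau$ for which the convex sets $U(B(q,\beta_j),\lambda(t))$ of its vertices intersect. Cap all values at $T$.

These values are Lipschitz in $s$. For $\tau\le t<T$ the sublevel complex is the nerve of a cover of $U_t$, so Lemma 3.1 applies.

Fix a generic time. Powers of $2$ and of $1+\eta$ have velocity zero. At any other value $t\in(2^j,2^{j+1})$, the filtration jumps by passing from $A_t^-$ to $A_t$. Add the new balls one at a time. In the nerve of the sets belonging to $\Lambda_j$, a vertex has at most $C\eta^{-d}$ neighbours. By (2.1), each new ball contributes at most $C\eta^{-d(k+1)}$ to $m(t)$.

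Charge this contribution to an index $i$ for which $x_i+sw_i$ is nearest to the centre $q$. We have $\rho_{P(s+\delta)}(q)\le\rho_{P(s)}(q)+|\delta||w_i|$ for $\delta$ of both signs. Hence $|v(t)|\le|w_i|/\eta$.

By Lemmas 4.3 and 3.4, an index receives nonzero charges for at most $C\eta^{-d}$ values of $j$. For each $j$ they come from at most $C$ centres, because these lie within $40\beta_j$ of the point. Thus
$$\sum_tm(t)|v(t)|^p\le C\eta^{-d(k+2)}\eta^{-p}\sum_i|w_i|^p,$$
and Lemma 3.1 concludes the proof. ∎

### 4.3 Doubling spaces

Let $M$ be a geodesic metric space in which every ball is covered by a bounded number of balls of half its radius. In this subsection $C$ depends only on that bound. Embed $M$ isometrically in $E=\ell^\infty(M)$, and let $\Lambda_j$ be a maximal $\beta_j/10$-separated subset of $M$. The input is now a tuple $\mathbf x=(x_1,\dots,x_n)$ in $M$, with underlying set $P$.

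Lemma 3.4 is no longer available. Instead we smooth the distance function with the quadratic penalty known from sparsemax [MA16]. For $q\in\Lambda_j$ put
$$u_j(q):=\min_\mu\Big(\sum_i\mu_i|q-x_i|+\frac{\beta_j}{20}\sum_i\mu_i^2\Big),$$
where $\mu$ ranges over probability vectors. Then $\rho\le u_j\le\rho+\beta_j/20$. The minimizer has the form
$$\mu_i^{q,j}=\frac{10}{\beta_j}\max\{0,\,b-|q-x_i|\}\quad\text{for some }b\le\rho(q)+\beta_j/10.\tag{4.4}$$
Call $(q,j)$ **busy** if $\rho(q)\le40\beta_j$ and some $y\in P$ has $2^j/4\le|q-y|\le2^{j+2}$.

**Lemma 4.5.** *For $1<p<\infty$ and $w\in[0,\infty)^n$,*
$$\sum_{(q,j)\text{ busy}}\Big(\sum_i\mu_i^{q,j}w_i\Big)^p\le\eta^{-C}\Big(\frac{2p}{p-1}\Big)^p\sum_iw_i^p.$$

*Proof.* We first build nested partitions $\mathcal P_l$, $l\in\mathbb Z$, of the indices, with classes of diameter at most $2\cdot4^l$. For very negative $l$, group equal points. Given $\mathcal P_l$, join two classes if their distance is at most $4^l$. Partition the non-isolated vertices of this graph into stars with at least two vertices, and merge each star. The new diameters are at most $8\cdot4^l$. We regard the classes, labelled by their levels, as the nodes of a tree.

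If $4^l\le|x_i-y|<4^{l+1}$ for some $y\in P$, then the class of $i$ grows between levels $l-1$ and $l+2$. Indeed, it misses $y$ at level $l-1$, and at level $l+1$ it either contains $y$ or is not isolated.

Fix a busy pair and write $\mu=\mu^{q,j}$. Select the maximal nodes $S\in\mathcal P_l$ satisfying $\max_S\mu\ge40\cdot4^l/\beta_j$. By (4.4), $\mu$ varies by a factor of at most $2$ on each of them, and they partition its support. By maximality,
$$\mu_i\le160\cdot4^l/\beta_j\quad\text{for }i\in S.\tag{4.5}$$
Let $\bar w_S$ be the mean of $w$ on $S$. Jensen's inequality gives
$$\Big(\sum_i\mu_iw_i\Big)^p\le2^p\sum_{S\text{ selected}}\mu(S)\,\bar w_S^{\,p}.$$

Let $a_S$ be the sum of $\mu^{q,j}(S)$ over the busy pairs that select $S$. We claim that for every node $S_0\in\mathcal P_{l_0}$, the sum of $a_S$ over $S_0$ and its descendants is at most $\eta^{-C}|S_0|$.

Consider first the pairs with $2^j>4^{l_0}/1000$. For each $j$, an index lies in the support of at most $C$ of them, since then $|q-x_i|\le41\beta_j$. Summing (4.5) over $j$ bounds their contribution by $C|S_0|/\eta$.

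Every other contributing pair contributes at most $1$. Its support contains some $i\in S_0$, and $2^j/8\le|x_i-y|\le5\cdot2^j$ for some $y\in P$. So the class of $i$ takes part in a merge inside $S_0$, at a level $l$ with $4^l$ comparable to $2^j$. Each merge arises in this way from at most $\eta^{-C}$ pairs, and there are fewer than $|S_0|$ merges inside $S_0$. This proves the claim.

We finish with the usual Carleson embedding argument. Let $w_i^*=\max_{S\ni i}\bar w_S$. By the claim, the nodes with $\bar w_S>r$ have total weight at most $\eta^{-C}|\{i:w_i^*>r\}|$. Integrating against $pr^{p-1}dr$ gives $\sum_Sa_S\bar w_S^{\,p}\le\eta^{-C}\|w^*\|_p^p$. Doob's inequality $\|w^*\|_p\le\frac p{p-1}\|w\|_p$ completes the proof. ∎

**Theorem 4.6.** *One can assign to each tuple $\mathbf x$ in $M$ an $\varepsilon$-approximation $R_k^\varepsilon(\mathbf x)$ of $R_k(P)$ such that, for all $n$, all $\mathbf x,\mathbf y\in M^n$ and all $1<p<\infty$,*
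$$W_p\big(R_k^\varepsilon(\mathbf x),R_k^\varepsilon(\mathbf y)\big)\le\frac p{p-1}\Big(\frac2\varepsilon\Big)^{C(k+1)}\Big(\sum_i|x_i-y_i|^p\Big)^{1/p}.$$

*Proof.* For $2^j\le t<2^{j+1}$, let $U_t$ be the union of the open balls in $E$ of radius $\lambda(t)/2+\beta_j$ around the centres $q\in\Lambda_j$ with $u_j(q)\le\eta t$.

Every $z\in M$ with $\rho(z)\le\eta t$ is within $0.3\beta_j$ of a centre with $u_j(q)<\eta t$. To find one, move by up to $0.2\beta_j$ along a geodesic towards $P$ and round to $\Lambda_j$. So $U_t$ contains the corresponding balls of all lower levels, and $U(P,t)\subseteq U_t\subseteq U(P,(1+4\eta)t)$. As in Proposition 4.2, we obtain a filtration whose homology is an $\varepsilon$-approximation of $R_k(P)$.

Move $x_i$ to $y_i$ along a geodesic at speed $w_i=|x_i-y_i|$. We argue as in Theorem 4.4, with vertex values $\max\{2^j,u_j(q)/\eta\}$. A centre $q$ that enters at a value $t$ of nonzero velocity contributes at most $\eta^{-C(k+1)}$ to $m(t)$. Keeping $\mu$ fixed in the definition of $u_j$ shows that $|v(t)|\le\eta^{-1}\sum_i\mu_i^{q,j}w_i$.

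Suppose that $(q,j)$ is not busy, and let $q'$ be a neighbour of $q$ in the nerve. A point of $P$ nearest to $q'$ is within $2^{j+2}$ of $q$, hence within $t/4$. So $|q-q'|<t/2$, and $q$ lies in the balls of all its neighbours. The link of $q$ is therefore a simplex. It is nonempty, as we see by taking $z=q$ above. Such a centre contributes nothing.

Only busy pairs remain, and Lemmas 4.5 and 3.1 give the result. ∎

## 5 Lipschitz models of Čech filtrations

For Čech filtrations we obtain the optimal constant by using grids of relative mesh $\sqrt\varepsilon$. We then pass from the models to the exact barcodes. Put
$$h:=\frac{\sqrt\varepsilon}{2000d},\qquad c_0:=\frac1{4\sqrt d}.$$

### 5.1 Inner cubical approximations

Let $\mathcal G_j$ be the cubical complex with vertex set $\frac{2^jh}{\sqrt d}\mathbb Z^d$. Its closed cells have diameter at most $2^jh$. For a continuous function $g$, let $G_j(g,r)$ be the union of the cells of $\mathcal G_j$ on which $g\le r$. Set $\theta_i(t):=\min\{t,(t+2^i)/2\}$.

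**Definition 5.1.** Let $V_t:=\bigcup_{i\in\mathbb Z}G_i(\rho,\theta_i(t))\subseteq P^t$, and $\check C_k^\varepsilon(P)_t:=H_k(V_t)$.

For $2^{j-1}\le t\le2^j$, only two terms matter:
$$V_t=G_j(\rho,t)\cup G_{j-1}(\rho,\theta_{j-1}(t)).\tag{5.1}$$
Indeed, the terms with $i>j$ lie in $G_j(\rho,t)$, and those with $i\le j-2$ lie in $P^{3t/4}\subseteq G_j(\rho,t)$.

The following lemma is a form of the Federer–Fleming deformation [FF60].

**Lemma 5.2.** *Suppose that $\{g\le r\}$ is compact and that $\{g>r\}$ meets each cell of $\mathcal G_i$ in a convex set. For every finite subcomplex $B$ of $\mathcal G_i$, the space $B\cup\{g\le r\}$ deformation retracts onto $B\cup G_i(g,r)$.*

*Proof.* Each cell not contained in $B\cup G_i(g,r)$ has a relative interior point where $g>r$. If the cell has positive dimension, push radially from this point to the boundary of the cell. By convexity, points with $g\le r$ keep this property. Treat the cells in order of decreasing dimension. ∎

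**Proposition 5.3.** *The kernel and cokernel of $H_k(V_t)\to H_k(P^t)$ have zero transition maps from $t$ to $(1+2h^2)t$.*

*Proof.* Let $2^{j-1}\le t\le2^j$ and $\delta=h^2t$. On each cube $\prod_l[a_l,b_l]$ of $\mathcal G_j$, define $g\ge0$ by
$$g(z)^2=\rho(z)^2+\sum_l(z_l-a_l)(b_l-z_l).$$
The function $g$ is continuous. Since $\rho(z)^2-|z|^2$ is a minimum of affine functions, $g^2$ is concave on every cube. Moreover $0\le g^2-\rho^2\le h^2t^2$. So for $r\ge t/2$, the inequality $\rho\le r$ implies $g\le r+\delta$.

Put $r=\theta_{j-1}(t)+\delta$ and
$$B=G_j(g,t+\delta),\qquad V'=B\cup G_{j-1}(g,r),\qquad P'=\{g\le t+\delta\}.$$
Since $\theta_i(t+2\delta)\ge\theta_i(t)+\delta$, we have $V_t\subseteq V'\subseteq V_{t+2\delta}$ and $P^t\subseteq P'\subseteq P^{t+2\delta}$.

By Lemma 5.2, applied to $\mathcal G_{j-1}$ and to $\mathcal G_j$, the space $B\cup\{g\le r\}$ deformation retracts onto both $V'$ and $B$. The space $P'$ also deformation retracts onto $B$. Hence $V'\subseteq P'$ is a homotopy equivalence. The two transition maps factor through its kernel and cokernel in homology, which vanish. ∎

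### 5.2 Critical cells

Order $\mathbb R^d$ by the value of $\rho$, breaking ties lexicographically. The largest point of a cell is its **peak**. A point $z$ has **level** $j$ if $2^{j-1}<\rho(z)\le2^j$.

**Definition 5.4.** A point $z$ of level $j$ is **singular** if the nearest points in $P$ to points of $B(z,3\cdot2^jh)$ form a set of diameter at least $c_02^j$. Let $2^{j-1}<t\le2^j$ and $i\in\{j-1,j\}$. A cell $\sigma$ of $\mathcal G_i$ **enters** at $t$ if $\max_\sigma\rho=\theta_i(t)$. Its peak then has level $j$, and $\sigma$ is **critical** if the peak is singular.

**Lemma 5.5.** *Let $V_{<t}=\bigcup_{t'<t}V_{t'}$. Then $e(V_{<t},V_t)$ is at most $3^d$ times the number of critical cells entering at $t$.*

*Proof.* Rescale so that $2^j=1$. Add the entering cells of $\mathcal G_{j-1}$ in the order of their peaks, and then those of $\mathcal G_j$. Cells of one grid with the same peak $z$ are added in a single step $Z\subseteq Z'$. Each open cell consists of at most $3^d$ open cells of $\mathcal G_{j-1}$. By (2.1), it suffices to prove that $H_*(Z',Z)=0$ when $z$ is not singular.

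Let $N$ be a block of $5^d$ cubes of $\mathcal G_j$, centred at a cube containing $z$. It lies in $B(z,3h)$ and contains the added cells in its interior. Let $x\in P$ be nearest to $z$. After permuting and reflecting coordinates, $z_1-x_1>2c_0$. If $z'\in N$ has a nearest point $y$, then $z'_1-y_1>2c_0-3h-c_0>0$. So lowering $z'_1$ slightly lowers $\rho$. It follows that $\rho$ is strictly increasing in the first coordinate on $N$.

By (5.1), each of $Z$ and $Z'$ consists, for each of the two grids, of the cells contained in an initial segment of our order. Thus $Z\cap N$ and $Z'\cap N$ are closed under lowering the first coordinate within $N$. They deformation retract onto their intersections with the bottom face of $N$, and these intersections coincide. By excision, $H_*(Z',Z)=H_*(Z'\cap N,Z\cap N)=0$. ∎

**Lemma 5.6.**

1. *If $z$ is singular and $x\in P$ is nearest to $z$, then $\rho(z)$ is a $(c_0/8)$-active radius of $x$.*
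2. *At most $C\varepsilon^{-\alpha}$ critical cells have a peak of level $j$ in a given ball of radius $2^j$.*

*Proof.* Again let $2^j=1$. For (1), write $z=x+ru$ with $r=\rho(z)$. By singularity, some $y\in P$ has $|y-x|\ge c_0/2$ and $|z-y|\le r+6h$. Then $|y-x|\le3r$, and
$$2r\langle y-x,u\rangle=r^2+|y-x|^2-|z-y|^2\ge|y-x|^2-13h\ge\tfrac12|y-x|^2.$$
This gives $\langle y-x,u\rangle\ge\frac{c_0}8|y-x|$.

For (2), a ball of radius $h$ meets at most $C$ cells of the two grids. So it suffices to bound by $Ch^{1-d}$ the size of an $h$-separated set $S$ of singular points of level $j$ in a unit ball.

The function $\Phi(z)=\max_{x\in P}(\langle z,x\rangle-|x|^2/2)$ is convex, and $\partial\Phi(z)$ is the convex hull of the nearest points to $z$. By Minty's theorem [Min62], $J=(\mathrm{id}+\partial\Phi)^{-1}$ is a 1-Lipschitz map defined on all of $\mathbb R^d$.

For $z\in S$, consider the set
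$$\Gamma_z=J^{-1}(B(z,3h))=\{z'+\xi:\ z'\in B(z,3h),\ \xi\in\partial\Phi(z')\}.$$
It is connected, because $\partial\Phi$ has compact graph and nonempty convex values over the ball. By singularity its diameter is at least $c_0-6h\ge c_0/2$. Its $h$-neighbourhood therefore contains at least $c/h$ disjoint open balls of radius $h$, and has volume at least $ch^{d-1}$. This neighbourhood lies in $J^{-1}(B(z,4h))$.

The sets $J^{-1}(B(z,4h))$, $z\in S$, have bounded overlap. They lie in one ball of bounded radius, since $|w-2J(w)|\le\rho(J(w))\le2$ on them. Comparing volumes gives $|S|\le Ch^{1-d}$. ∎

**Theorem 5.7.** *The assignment $\check C_k^\varepsilon$ is an $\varepsilon$-model of $\check C_k$. For all clouds $P,Q\subset\mathbb R^d$ and all $p\in[1,\infty]$,*
$$W_p\big(\check C_k^\varepsilon(P),\check C_k^\varepsilon(Q)\big)\le C\varepsilon^{-\alpha/p}\,\mathrm{Ch}_p(P,Q).$$

*Proof.* By Lemmas 5.6 and 3.4, a point of $P$ is nearest to the peaks of at most $C\varepsilon^{-\alpha}$ critical cells, over all levels together. By Lemma 5.5 the barcode is finite. Proposition 5.3 and Theorem 2.3 now give the first statement. In particular, $V_t$ has the homology of a point for large $t$.

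Use Convention 3.2 with $\tau=2^{j_0}$. The cut filtration consists of subcomplexes of a large box in $\mathcal G_{j_0}$. Let $\sigma_i$ be the smallest cell of $\mathcal G_i$ containing a cell $\sigma$. The value of $\sigma$ is
$$\min_{i\ge j_0}\theta_i^{-1}\big(\max\nolimits_{\sigma_i}\rho_{P(s)}\big),$$
clamped to $[\tau,T]$. It is Lipschitz in $s$, since each $\theta_i^{-1}$ is 2-Lipschitz.

At a generic time, let a critical cell $\sigma$ with peak $z$ enter at $t$. Among the indices of points nearest to $z$, charge $\sigma$ to an index $l$ with $|w_l|$ largest. For small $\delta$ of both signs,
$$\max\nolimits_\sigma\rho_{P(s+\delta)}\ge\rho_{P(s+\delta)}(z)\ge\max\nolimits_\sigma\rho_{P(s)}-|\delta||w_l|.$$
Hence $|v(t)|\le2|w_l|$. Each index is charged at most $C\varepsilon^{-\alpha}$ times, so Lemma 5.5 gives
$$\sum_tm(t)|v(t)|^p\le C2^p\varepsilon^{-\alpha}\sum_l|w_l|^p.$$
We conclude by Lemma 3.1. ∎

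### 5.3 Exact Čech barcodes

In this subsection the clouds lie in the unit ball, $d\le p<\infty$, and constants may also depend on $p$.

**Proposition 5.8.** *The finite bars $K(a,b)$ of $\check C_k^\varepsilon(P)$ satisfy $\sum b^p\le C\varepsilon^{-\alpha}$. Moreover,*
$$W_p\big(\check C_k(P),\check C_k^\varepsilon(P)\big)\le C\varepsilon^{1-\alpha/p}.$$

*Proof.* Singular points of level $j$ exist only if $2^j\le2/c_0$. For such $j$, take a maximal $2^{j-1}$-separated set of points of level $j$, and let $n_j$ be its size. The open balls of radius $2^{j-2}$ around these points are disjoint and lie in $\{2^{j-2}<\rho\le2^{j+1}\}$. These regions lie in a fixed ball, and each point belongs to at most three of them. Hence $\sum_jn_j2^{jd}\le C$.

By Lemmas 5.5 and 5.6, at most $Cn_j\varepsilon^{-\alpha}$ bars end in $(2^{j-1},2^j]$. Since $p\ge d$, the first claim follows.

Apply this claim with any $\varepsilon'\in(0,1]$. By Definition 2.2, the finite bars of the exact module $\check C_k(P)$ satisfy
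$$\sum_{b>(1+\varepsilon')^2a}b^p\le C(\varepsilon')^{-\alpha}.\tag{5.2}$$

Now consider the matching of Definition 2.2 between $\check C_k(P)$ and $\check C_k^\varepsilon(P)$. The only possible infinite bar is $K(0,\infty)$, which costs nothing. A finite bar $K(a,b)$ of the model, matched or not, costs at most $3\varepsilon b$. These bars contribute at most $C\varepsilon^{p-\alpha}$ to the $p$-th power of the cost.

Put $\varepsilon_i=2^{-i}\varepsilon$ for $i\ge0$. By (5.2), the unmatched exact bars with $(1+\varepsilon_{i+1})^2<b/a\le(1+\varepsilon_i)^2$ contribute at most $C\varepsilon_i^{p-\alpha}$. As $p>\alpha$, the sum over $i$ is at most $C\varepsilon^{p-\alpha}$. ∎

**Theorem 5.9.** *For $d\le p<\infty$ and all clouds $P,Q$ in the unit ball of $\mathbb R^d$,*
$$W_p\big(\check C_k(P),\check C_k(Q)\big)\le C\,\mathrm{Ch}_p(P,Q)^{1-\alpha/p}.$$

*Proof.* Let $\delta=\mathrm{Ch}_p(P,Q)>0$. By Theorem 5.7 and Proposition 5.8, the left-hand side is at most $C\varepsilon^{1-\alpha/p}+C\varepsilon^{-\alpha/p}\delta$. If $\delta\le1$, take $\varepsilon=\delta$. If $\delta>1$, the two parts of Proposition 5.8 with $\varepsilon=1$ bound the left-hand side by a constant. ∎

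## 6 Wasserstein stable ranks: stability in the data

Let $D_f$ be a contour of distance type whose density satisfies $f\le F$. For $p,q\in[1,\infty]$, let $\mathsf d=d^q_{\mathcal S^{p,D_f}}$ be the algebraic Wasserstein distance of [AGRS23]. The associated stable rank is
$$\widehat{\operatorname{rank}}_{\mathsf d}(X)(t)=\min\{\operatorname{rank}Y:\ \mathsf d(X,Y)\le t\}.$$
Stable ranks are compared by the interleaving distance $d_{\bowtie}$.

**Corollary 6.1.** *Theorems 4.4, 4.6, 5.7 and 5.9 remain true if their left-hand sides $W_p(X,Y)$ are replaced by $d_{\bowtie}\big(\widehat{\operatorname{rank}}_{\mathsf d}(X),\widehat{\operatorname{rank}}_{\mathsf d}(Y)\big)$ and their constants are multiplied by $4F$.*

*Proof.* We use three facts from [AGRS23, Sects. 2.5, 4.1 and 4.4]. The stable rank is 1-Lipschitz with respect to $\mathsf d$. Changing $q$ changes $\mathsf d$ by a factor of at most $4$. For $q=p$, the distance $\mathsf d$ equals $W_p$ after reparametrizing by $t\mapsto\int_0^tf$. This last map is $F$-Lipschitz, so $\mathsf d\le4F\,W_p$. ∎

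*Remark 6.2.* The models do not depend on $p$, $q$ or the contour. These parameters can therefore be learned as in [AGRS23] without recomputing barcodes. The models do depend on fixed grids, so they are invariant under isometries only up to their approximation error.

## 7 Examples of unstable point clouds

The first example shows that exact Vietoris–Rips barcodes admit no uniform Lipschitz bound. The second shows that the results of Section 5 are optimal.

### 7.1 One point moving many long bars

**Proposition 7.1.** *Let $N\ge50$ be an integer and $\gamma=N^{-2}$. There are clouds $P,Q\subset\mathbb R^3$, differing by the displacement of one point by $\gamma$, such that for all $p$,*
$$W_p\big(R_1(P),R_1(Q)\big)\ge(N-1)^{1/p}\,\gamma/3.$$
*The bound survives the deletion of all bars shorter than $1/2$. It also holds for any $\varepsilon$-approximations of the two modules with $\varepsilon\le\gamma/20$.*

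*Proof.* Take $N$ equally spaced half-planes bounded by the vertical axis, each with coordinates $(r,z)$. Let $r_0=\sqrt{3/4+\gamma}$ and $r_1=r_0+N$. In each half-plane, sample the U-shaped path
$$(r_0,0)\to(r_1,0)\to(r_1,1)\to(r_0,1)$$
at spacing $1/N$. Form $P$ by adding the point $x$ of the axis at height $\frac12$, and $Q$ by adding instead the point $y$ at height $\frac12+\gamma$. Put $t_0=\sqrt{1+\gamma}$ and $t_1=\sqrt{1+2\gamma}$.

We first show that $N-1$ bars of $R_1(Q)$ contain $[7/N,t_1)$. Let $t<t_1$, and call an edge of $\mathrm{VR}_t(Q)$ *crossing* if exactly one of its ends has height below $\frac12$. The point $y$ is at distance at least $t_1$ from all points of height below $\frac12$. Points of heights $0$ and $1$ in different half-planes are at distance at least $\sqrt{1+4\gamma}$. Points of radius $r_1$ are at distance at least $4$ from the other half-planes. So every crossing edge joins two points of the same path.

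A triangle has either no crossing edges or two that share a vertex. Hence the signed count of crossing edges in the $i$-th path is a cocycle. At scale $7/N$, the ends of the paths form one connected ring at height $0$ and another at height $1$. For $i<N$, the $i$-th and $N$-th paths thus close up to a cycle. These cycles are dual to the first $N-1$ cocycles, so they stay independent for all $t<t_1$.

Next we show that $H_1(\mathrm{VR}_{1/4}(P))\to H_1(\mathrm{VR}_{t_0}(P))$ is zero. The point $x$ is isolated at scale $\frac14$. We deform the rest of the 1-skeleton by a sequence of contiguous maps into $\mathrm{VR}_{t_0}(P)$.

First send each point of a vertical segment to a nearest end of that segment. An edge and its image together have diameter at most $1$. Each image edge is either horizontal of length at most $\frac14$, or vertical of length $1$. Then cap the radius successively at $r_1-\frac1N,r_1-\frac2N,\dots,r_0$. Two consecutive images of an edge have diameter at most $\sqrt{1+N^{-2}}=t_0$. At the end every vertex is at distance $t_0$ from $x$, so the image lies in a cone.

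Thus every bar of $R_1(P)$ that starts by $\frac14$ ends by $t_0$. Now pass to $\varepsilon$-approximations with $0\le\varepsilon\le\gamma/20$. The one for $Q$ has $N-1$ bars that start by $0.15$ and end no earlier than $t_1/(1+\varepsilon)$. In the one for $P$, every bar that starts by $0.2$ ends by $(1+\varepsilon)t_0$. In any matching, each of the $N-1$ long bars costs at least
$$t_1/(1+\varepsilon)-(1+\varepsilon)t_0\ge\gamma/3.$$
Deleting short bars does not affect this argument. ∎

### 7.2 One point moving many voids

**Proposition 7.2.** *For all small $\theta>0$ there are clouds $P,Q\subset B(0,2)\subset\mathbb R^d$, differing by the displacement of one point by $10\theta^2$, and an integer $N\ge c\theta^{1-d}$ with the following property. If $0\le\varepsilon\le\theta^2/100$ and $X,Y$ are $\varepsilon$-approximations of $\check C_{d-1}(P),\check C_{d-1}(Q)$, then*
$$W_p(X,Y)\ge N^{1/p}\theta^2/10.$$

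*Proof.* In $\{u\in S^{d-1}:u_1\ge\frac12\}$, choose $N\ge c\theta^{1-d}$ disjoint closed caps of angular radius $\theta$, with centres $u^i$. Choose a finite $\theta/10$-dense set in the boundary of each cap, and let $S$ be the union of these sets scaled by $2$. Put $P=S\cup\{0\}$ and $Q=S\cup\{-10\theta^2e_1\}$. If a unit vector $u$ is at angle $\varphi$ from the nearest direction of $S$, then
$$\rho_S(ru)^2=r^2+4-4r\cos\varphi.\tag{7.1}$$
This is convex in $r$, and equals $r^2$ at $r=\sec\varphi$.

Let $\Omega_i$ be the sector of $B(0,2)$ over the $i$-th cap. By (7.1), $\rho_P\le\sec(\theta/10)$ on $\partial\Omega_i$, while $\rho_P=\sec\theta$ at the interior point $z_i=(\sec\theta)u^i$. The cycle $\partial\Omega_i$ has winding number $\pm1$ around $z_i$ and $0$ around every other $z_l$. So at least $N$ bars of $\check C_{d-1}(P)$ contain $[\sec(\theta/10),\sec\theta)$.

Let $t\le1+\theta^2$. The extra point of $Q$ has squared distance at least $4+20\theta^2>4t^2$ from $S$, so its ball is disjoint from $S^t$. By the convexity in (7.1), each point outside $S^t$ can be moved radially to $0$ or to infinity without meeting $S^t$. The ray in direction $-e_1$ joins $0$ to infinity. Thus the complement of $S^t$ is connected, and $H_{d-1}(Q^t)=0$ by Alexander duality.

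It follows that $N$ bars of $X$ contain $[1+0.1\theta^2,1+0.4\theta^2]$, while no bar of $Y$ contains $[1+0.2\theta^2,1+0.3\theta^2]$. Each of these $N$ bars costs at least $\theta^2/10$. ∎

**Theorem 7.3.** *In degree $k=d-1$ the following hold.*

1. *For small $\varepsilon$, every $\varepsilon$-model of $\check C_k$ has Lipschitz constant at least $c\,\varepsilon^{-\alpha/p}$ from $\mathrm{Ch}_p$ to $W_p$.*
2. *The exponent in Theorem 5.9 cannot be increased.*
3. *If $p<d$ and $\delta>0$, then $W_p(\check C_k(P),\check C_k(Q))$ is unbounded over the clouds in the unit ball with $\mathrm{Ch}_p(P,Q)\le\delta$.*

*Proof.* The clouds of Proposition 7.2 have $\mathrm{Ch}_p\le20\theta^2$. For (1), take $\theta=10\sqrt\varepsilon$. For (2), scale them by $\frac12$ and let $\theta\to0$, observing that $W_p\ge c(\theta^2)^{1-\alpha/p}$.

For (3), place $m^d$ copies of these clouds in the unit ball, scaled by $r=c/m$ and centred on a grid of spacing $10r$. Up to parameter $2r$, the offsets of different copies are disjoint. The proof of Proposition 7.2 therefore gives
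$$\mathrm{Ch}_p\le20r\theta^2m^{d/p},\qquad W_p\ge\tfrac1{10}r\theta^2(m^dN)^{1/p}.$$
Choose $\theta$ so that $20r\theta^2m^{d/p}=\delta$. Since $p<d$, we have $\theta\to0$ as $m\to\infty$. Hence $W_p\ge\delta N^{1/p}/200\to\infty$. ∎

*Remark 7.4.* By Proposition 7.1, every $\varepsilon$-model of $R_1$ in $\mathbb R^3$ has Lipschitz constant at least $c\,\varepsilon^{-1/(2p)}$ for small $\varepsilon$. So a power of $\varepsilon$ is needed in Theorem 4.4, although we have not determined the optimal one. We also leave open whether a bound independent of $n$ holds for $p=1$ in every doubling geodesic space.

## References

[ACD24] C. Arnal, D. Cohen-Steiner, V. Divol. Wasserstein convergence of Čech persistence diagrams for samplings of submanifolds. arXiv:2406.14919.

[AGRS23] J. Agerberg, A. Guidolin, I. Ren, M. Scolamiero. Algebraic Wasserstein distances and stable homological invariants of data. arXiv:2301.06484.

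[BKRR23] U. Bauer, M. Kerber, F. Roll, A. Rolle. A unified view on the functorial nerve theorem and its variations. *Expo. Math.* 41 (2023).

[BL15] U. Bauer, M. Lesnick. Induced matchings and the algebraic stability of persistence barcodes. *J. Comput. Geom.* 6 (2015).

[CdSO14] F. Chazal, V. de Silva, S. Oudot. Persistence stability for geometric complexes. *Geom. Dedicata* 173 (2014).

[CKR19] A. Choudhary, M. Kerber, S. Raghvendra. Improved topological approximations by digitization. *SODA* 2019. arXiv:1812.04966.

[CSEH07] D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37 (2007).

[CSEHM10] D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Y. Mileyko. Lipschitz functions have $L_p$-stable persistence. *Found. Comput. Math.* 10 (2010).

[CSEM06] D. Cohen-Steiner, H. Edelsbrunner, D. Morozov. Vines and vineyards by updating persistence in linear time. *SoCG* 2006.

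[FF60] H. Federer, W. Fleming. Normal and integral currents. *Ann. of Math.* 72 (1960).

[Fu85] J. Fu. Tubular neighborhoods in Euclidean spaces. *Duke Math. J.* 52 (1985).

[Hau95] J.-C. Hausmann. On the Vietoris–Rips complexes and a cohomology theory for metric spaces. *Ann. of Math. Stud.* 138 (1995).

[LMO24] S. Lim, F. Mémoli, O. B. Okutan. Vietoris–Rips persistent homology, injective metric spaces, and the filling radius. *Algebr. Geom. Topol.* 24 (2024).

[MA16] A. Martins, R. Astudillo. From softmax to sparsemax: a sparse model of attention and multi-label classification. *ICML* 2016.

[Min62] G. Minty. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29 (1962).

[She13] D. Sheehy. Linear-size approximations to the Vietoris–Rips filtration. *Discrete Comput. Geom.* 49 (2013).

[ST20] P. Skraba, K. Turner. Wasserstein stability for persistence diagrams. arXiv:2006.16824.
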